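\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bs}{\boldsymbol{\sigma}}

\begin{document}
\title{One-Bit Over-the-Air Aggregation for Federated Edge Learning: A Short Convergence Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{one-bit broadband digital aggregation} (OBDA), edge devices simultaneously transmit the signs of their stochastic gradients, and a server updates the model with the sign of the received sum. Zhu, Du, G\"und\"uz and Huang bounded the convergence rate of this scheme under channel noise, fading, and channel estimation errors. We give a short, self-contained proof for all three cases. It rests on one observation: a positive multiple of the received signal is an unbiased gradient estimate, in which quantization costs at most a factor of three in variance. No tail inequality, binomial sum or Taylor approximation is needed, and the constants improve. The original statements omit two factors that their own derivations produce. We restore these factors and show by examples that the statements fail without them. The proof also shows that small channel estimation errors leave the scaling laws of the bound unchanged.
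\end{abstract}

\section{Introduction}
\emph{Federated edge learning} (FEEL) trains a model on data held by many wireless devices, and uploading gradients accounts for much of its cost. The OBDA scheme of Zhu, Du, G\"und\"uz and Huang \cite{obda} reduces each gradient coordinate to one bit and lets the \emph{multiple access channel} (MAC) add the bits. Their main result is that, with a suitable batch size, the average gradient norm over $N$ rounds is $O(1/\sqrt N)$, with an explicit channel penalty that vanishes as the number $K$ of devices grows. It is established for \emph{additive white Gaussian noise} (AWGN) channels and then extended to fading channels with perfect and imperfect \emph{channel-state information} (CSI). This paper gives a simpler proof of the result and of both extensions.

\subsection{Convergence of Majority Vote}
The analysis of signSGD with majority vote is due to Bernstein \emph{et al.} \cite{signsgd,vote}. Their route to the $1/\sqrt K$ gain has three stages. Gauss's inequality gives a piecewise bound on the error probability of one device. Cantelli's inequality bounds the error probability of the vote. A computation on each piece then joins the two.

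Gauss's inequality remains the starting point in recent work such as \cite{chen}. Two shorter estimates are available, but neither directly yields the required bound. Safaryan and Richt\'arik \cite[Lemma 1]{safaryan} show that a gradient $g>0$ with noise variance $\tau^2$ has expected sign at least $g/(g+\sqrt3\tau)$, which is too weak for our purpose when $g\gg\tau$. Paz, Danjou and El Mhamdi \cite{paz} bound the error of the vote by a multiple of the error of one device. This needs no assumption on the shape of the noise, but gives no gain in $K$.

\subsection{Majority Vote over the Air}
The proof in \cite{obda} carries the three stages over to a noisy vote count, and a similar count is studied in \cite{yang} for Byzantine devices. For fading channels, \cite{obda} adds estimates of two binomial sums, one of them through a third inverse moment. For imperfect CSI, it linearizes the channel inversion, discards the remainder, and treats the linear term as extra noise.

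\subsection{Contributions and Organization}
The decoder is unaffected when its input is multiplied by a positive number. In the analysis we may therefore rescale the received signal to be unbiased, and it remains only to bound its mean absolute error. This gives one inequality, Lemma~\ref{lem:vote}, for a vote with arbitrary nonnegative weights. The three scenarios are three choices of weights.
\begin{itemize}
\item \textbf{Gaussian MAC}: All weights equal one. The three stages above are replaced by one use of Jensen's inequality and one inequality between real numbers.
\item \textbf{Fading with perfect CSI}: The weights are zero or one. A single inverse moment suffices, and it is bounded without evaluating a sum.
\item \textbf{Fading with imperfect CSI}: The weights are zero or close to one. The proof is the same, and involves no approximation.
\end{itemize}

The ingredients are classical. The descent argument, and the comparison of a sign step with a mean absolute error, come from the single-device analysis in \cite{signsgd}. The representation of a unimodal law as a mixture of uniform laws is Khinchin's \cite{khinchin}. That uniform noise linearizes a quantizer is the principle of dithering \cite{dither}, used for sign methods in \cite{safaryan,signsvrg}. Here the gradient noise itself acts as a dither of random width. The resulting factor of three is a non-asymptotic form of the lower bound $1/3$ on the efficiency of the sign test for unimodal densities \cite{hl}. Our contribution is to combine these ideas into a short proof.

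\emph{Organization}: Section II fixes the models. Sections III and IV state the bounds for AWGN and fading channels and compare them with \cite{obda}. Section V concludes. Appendices A and B contain the entire AWGN proof, Appendix C treats fading, and Appendix D gives the counterexamples.

\section{Learning and Communication Models}
\subsection{Learning Model}
A server and $K$ devices minimize a differentiable loss $F:\mathbb R^q\to\mathbb R$, starting from a fixed point $\bw^{(0)}$. Write $F^{(n)}=F(\bw^{(n)})$ and $\bg^{(n)}=\nabla F(\bw^{(n)})$. In round $n$, device $k$ computes an estimate $\bg_k^{(n)}$ of $\bg^{(n)}$ from a mini-batch of size $n_b$ and transmits its signs. The server decodes a sign vector $\bv^{(n)}$, and the model becomes
\begin{equation}
\bw^{(n+1)}=\bw^{(n)}-\eta\,\bv^{(n)},
\end{equation}
where $\eta>0$ is the learning rate. Performance is measured by
\begin{equation}
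\bar G=\E\Big[\frac1N\sum_{n=0}^{N-1}\|\bg^{(n)}\|_1\Big].
\end{equation}

\subsection{Communication Model}
As in the analysis of \cite{obda}, each sign occupies one binary symbol. Fix a round and a coordinate $i$. Device $k$ has channel coefficient $h_k$ and applies a transmit coefficient $p_k$. Let $\rho_0$ be the target receive power per device, $\sigma_z^2$ the noise power, and $\rho=\rho_0/\sigma_z^2$ the receive \emph{signal-to-noise ratio} (SNR). The real part of the received symbol divided by $\sqrt{\rho_0}$, and the decoded bit, are
\begin{equation}\label{eq:Y}
Y=\sum_{k=1}^K c_k\sign(g_{k,i})+z,\qquad v_i=\sign(Y).
\end{equation}
Here $c_k=\operatorname{Re}(h_kp_k)/\sqrt{\rho_0}$, and $z$ is centered Gaussian with variance at most $1/\rho$. In particular,
\begin{equation}\label{eq:omega}
\omega\triangleq\E|z|\le\sqrt{2/(\pi\rho)}.
\end{equation}
We set $\sign(0)=0$. This choice is immaterial, since ties have probability zero when $g_i\ne0$.

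Over an AWGN channel, $c_k=1$ for all $k$. Over a fading channel, the $h_k$ are independent $\mathcal{CN}(0,1)$ variables, and device $k$ knows $\hat h_k=h_k+\Delta_k$, where $|\Delta_k|\le\Delta_{\max}$. The device is \emph{active} if $|\hat h_k|^2\ge g_{\sf th}$, where $g_{\sf th}>0$ is a cutoff threshold. Inactive devices are silent and have $c_k=0$. Active devices use $p_k=\sqrt{\rho_0}/\hat h_k$, so that
\begin{equation}\label{eq:gain}
|c_k-1|=\Big|\operatorname{Re}\frac{\Delta_k}{\hat h_k}\Big|\le\varepsilon\triangleq\frac{\Delta_{\max}}{\sqrt{g_{\sf th}}}.
\end{equation}
Perfect CSI means $\varepsilon=0$. Each device is then active with probability $\alpha=e^{-g_{\sf th}}$.

\section{Convergence of OBDA over AWGN Channels}
\subsection{Basic Assumptions}
The following assumptions hold throughout. The first four are those of \cite{obda}.

\begin{assumption}[Lower Bound]
$F(\bw)\ge F^*$ for all $\bw$.
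\end{assumption}

\begin{assumption}[Smoothness]
There is a nonnegative vector $\bL$ such that, for all $\bw$ and $\mathbf u$,
\[
|F(\bw+\mathbf u)-F(\bw)-\nabla F(\bw)^T\mathbf u|\le\frac12\sum_{i=1}^qL_iu_i^2 .
\]
\end{assumption}

\begin{assumption}[Variance]
Given the past, the $K$ gradient estimates are independent and unbiased, and their $i$-th coordinates have variance at most $\sigma_i^2/n_b$.
\end{assumption}

\begin{assumption}[Noise Shape]
Given the past, each coordinate of each estimate is symmetric and unimodal about its mean. That is, its error law consists of a possible atom at zero and an even density that is nonincreasing on $(0,\infty)$.
\end{assumption}

The factor $1/n_b$ is the normalization used in \cite[Lemma 2]{obda}, and we write $\bs=(\sigma_1,\dots,\sigma_q)$. Different devices may have different noise laws. The last assumption is used implicitly in \cite{obda} when the analysis conditions on the current model.

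\begin{assumption}[Fresh Channels]
In each round, the channel variables $(h_k,\Delta_k)_k$ and the receiver noise are independent of each other. Jointly, they are independent of the past and the current gradient estimates.\footnote{Dependence between coordinates is allowed. A footnote in \cite{obda} also allows arbitrary correlation over time, but this cannot extend across rounds; see Appendix D.}
\end{assumption}

\subsection{Convergence Analysis}
All our results hold for arbitrary $\eta$, $n_b$ and $N$, and have the form
\begin{equation}\label{eq:main}
(1-\delta)\,\bar G\le\frac{F^{(0)}-F^*}{\eta N}+\frac{\eta\|\bL\|_1}{2}+\frac{\beta\|\bs\|_1}{\sqrt{n_b}},
\end{equation}
where $\delta$ and $\beta$ depend only on $K$ and the channel. The tuning in \cite{obda} is $n_b=N/\gamma$ and $\eta=1/\sqrt{\|\bL\|_1n_b}$, with $\gamma>0$. For $\delta<1$, it turns \eqref{eq:main} into
\begin{equation}\label{eq:tuned}
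\bar G\le\frac{\sqrt{\|\bL\|_1}\,(F^{(0)}-F^*+\frac\gamma2)+\gamma\beta\|\bs\|_1}{(1-\delta)\sqrt{\gamma N}}.
\end{equation}

\begin{theorem}\label{thm:awgn}
Over AWGN channels, \eqref{eq:main} holds with
\[
\delta=\frac1{K\sqrt\rho},\qquad \beta=\sqrt3\Big(\frac1{\sqrt K}+\frac1{K\sqrt\rho}\Big).
\]
\end{theorem}
\begin{proof}
See Appendix A.
\end{proof}

For comparison, Theorems 1--3 of \cite{obda} all read
\begin{equation}\label{eq:printed}
\bar G\le\frac{\sqrt{\|\bL\|_1}\,(F^{(0)}-F^*+\frac\gamma2)+\gamma\big(\frac2{\sqrt K}+2t\big)\|\bs\|_1}{(1-p-t)\sqrt N},
\end{equation}
with the denominator understood to be positive. For AWGN channels, $p=0$ and $t=1/(K\sqrt\rho)$.

\begin{remark}[Comparison for AWGN Channels]\label{rem:gamma}
For $\gamma\ge1$, Theorem~\ref{thm:awgn} implies \eqref{eq:printed} as stated, with the constant $2$ improved to $\sqrt3$. For every $\gamma<1$, \eqref{eq:printed} is false (Appendix D). The cause is a factor $\sqrt\gamma$ that is dropped from the coefficient of $\|\bg^{(n)}\|_1$ when $\eta$ is substituted in \cite[App.~A]{obda}. Restoring it changes $\sqrt N$ to $\sqrt{\gamma N}$, and Theorem~\ref{thm:awgn} implies the corrected statement for all $\gamma>0$.
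\end{remark}

\section{Convergence of OBDA over Fading Channels}
Under fading, the role of $K$ is taken by an \emph{effective number of devices},
\begin{equation}
\kappa=\frac{\alpha K}{2-\alpha}\ge\frac{\alpha K}{2}.
\end{equation}

\subsection{Perfect CSI}
\begin{theorem}\label{thm:fad}
Over fading channels with perfect CSI, \eqref{eq:main} holds with
\[
\delta=(1-\alpha)^K+\frac1{\kappa\sqrt\rho},\qquad
\beta=\sqrt3\Big(\frac1{\sqrt\kappa}+\frac1{\kappa\sqrt\rho}\Big).
\]
\end{theorem}
\begin{proof}
See Appendix C.
\end{proof}

\begin{remark}[Effect of Fading]\label{rem:alpha}
Theorem 2 of \cite{obda} is \eqref{eq:printed} with $p=(1-\alpha)^K$ and $t=2/(\alpha K\sqrt\rho)$. Our constants satisfy
\[
\delta\le p+t,\qquad \beta\le\sqrt{6/(\alpha K)}+\sqrt3\,t .
\]
The term $2/\sqrt K$ in \eqref{eq:printed} is not valid for all $\alpha$, whatever constant replaces $2$ (Appendix D). The derivation in \cite[Lemma 6]{obda} in fact produces $2\sqrt{6/(\alpha K)}$ in its place, which is twice our value. When $\alpha\ge6/7$ we have $\sqrt{3/\kappa}\le2/\sqrt K$, so for $\gamma\ge1$ we also recover \eqref{eq:printed} as stated.
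\end{remark}

\subsection{Imperfect CSI}
The analysis in \cite{obda} assumes $\varepsilon\ll1$, and treats the devices as independently active with probability $\alpha$. We need less.

\begin{theorem}\label{thm:csi}
Let $\varepsilon<1$. Suppose that the devices are active independently, each with probability at least $\alpha>0$, either unconditionally or given the estimation errors. Then \eqref{eq:main} holds with
\[
\delta=(1-\alpha)^K+\nu,\qquad
\beta=\sqrt3\Big(\frac1{\sqrt{(1-\varepsilon^2)\kappa}}+\nu\Big),
\]
where $\nu=\sqrt{2/\pi}\,/\big((1-\varepsilon)\kappa\sqrt\rho\big)$.
\end{theorem}
\begin{proof}
See Appendix C.
\end{proof}

The hypothesis holds with $\alpha=e^{-g_{\sf th}}$ whenever $(\Delta_k)_k$ is independent of $(h_k)_k$, even if the errors are biased or shared between devices. Indeed, given the errors, device $k$ is silent exactly when $h_k$ lies in a shifted disc of radius $\sqrt{g_{\sf th}}$. Shifting a centered disc cannot increase its Gaussian measure, as one sees on each chord parallel to the shift.

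\begin{remark}[Effect of Estimation Errors]
Let $\varepsilon\le1/5$. Since $\sqrt{2/\pi}<4/5$, we have $\nu\le1/(\kappa\sqrt\rho)$. Hence Theorem~\ref{thm:fad} remains true under imperfect CSI, with $\sqrt3$ replaced by $1.77$. By contrast, Theorem 3 of \cite{obda} adds
\[
\frac{2\sqrt6\,\sigma_\Delta}{\sqrt{\alpha K}\,(\sqrt{g_{\sf th}}-\Delta_{\max})^{1/2}}
\]
to $t$, where $\sigma_\Delta^2$ is the error variance. This term, which does not decrease with the SNR, is therefore unnecessary. In particular, we obtain that theorem with the corrections of Remarks~\ref{rem:gamma} and~\ref{rem:alpha}. We obtain it as stated when $\gamma\ge1$ and $\alpha\ge6/(7-4\varepsilon^2)$.
\end{remark}

\section{Concluding Remarks}
Up to a rescaling that the decoder does not see, OBDA is sign descent with a single unbiased gradient estimate. Noise, fading and estimation errors enter the analysis only through $\E|z|$ and two norms of the weight vector. Since Lemma~\ref{lem:vote} allows any nonnegative weights, it also applies to other power control policies, such as phase-only correction. Like the analysis of \cite{obda}, ours concerns binary symbols. It does not address the leakage between the two components of a quadrature symbol under phase errors.

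\appendix
\subsection{Proof of Theorem~\ref{thm:awgn}}
The following lemma bounds the descent lost in one coordinate.

\begin{lemma}\label{lem:vote}
Let $x_1,\dots,x_K,z$ be independent. Suppose that each $x_k$ is symmetric and unimodal about $g$ with variance at most $\tau^2$, and that $z$ is centered with $\E|z|=\omega$. For a fixed nonzero $\bc\in[0,\infty)^K$, let $Y=\sum_kc_k\sign(x_k)+z$. Then
\begin{equation}\label{eq:vote}
|g|-\E[g\sign(Y)]\le\frac{\sqrt3\,\tau\|\bc\|_2+\omega\,(|g|+\sqrt3\,\tau)}{\|\bc\|_1}.
\end{equation}
\end{lemma}
\begin{proof}
See Appendix B.
\end{proof}

Let $\E_n$ denote expectation given the past at the start of round $n$. Apply the lemma to \eqref{eq:Y} with $\bc=(1,\dots,1)$, $\tau=\sigma_i/\sqrt{n_b}$ and $\omega\le1/\sqrt\rho$. With $\delta$ and $\beta$ as in the theorem, it gives
\begin{equation}\label{eq:align}
\E_n\big[g_i^{(n)}v_i^{(n)}\big]\ge(1-\delta)\,|g_i^{(n)}|-\frac{\beta\sigma_i}{\sqrt{n_b}}.
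\end{equation}
By Assumption 2 and $|v_i^{(n)}|\le1$,
\[
\eta\,(\bg^{(n)})^T\bv^{(n)}\le F^{(n)}-F^{(n+1)}+\frac{\eta^2}2\|\bL\|_1 .
\]
Take expectations, which are finite because each iterate has finitely many possible values. Summing over $n$ and using \eqref{eq:align} and Assumption 1, we get
\[
\eta N\Big((1-\delta)\bar G-\frac{\beta\|\bs\|_1}{\sqrt{n_b}}\Big)\le F^{(0)}-F^*+\frac{N\eta^2}2\|\bL\|_1 ,
\]
which is \eqref{eq:main}. \qed

\subsection{Proof of Lemma~\ref{lem:vote}}
The case $g=0$ is trivial, and by reversing all signs we may assume $g>0$. Put $\lambda=\sqrt{g^2+3\tau^2}$.

Every horizontal slice of the region under a symmetric unimodal density is a centered interval. Hence $x_k-g$ has the law of $RU$, where $U$ is uniform on $[-1,1]$ and $R\ge0$ is independent of $U$; an atom at zero corresponds to $R=0$. Since $\E U^2=1/3$, we have $\E R^2\le3\tau^2$. Averaging first over $U$ and then applying Jensen's inequality to $s\mapsto s^{-1/2}$,
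\begin{equation}\label{eq:mean}
\E\sign(x_k)=\E\frac{g}{\max\{g,R\}}\ge\E\frac g{\sqrt{g^2+R^2}}\ge\frac g\lambda .
\end{equation}
Thus $\E Y\ge g\|\bc\|_1/\lambda>0$, and each $\sign(x_k)$ has variance at most $1-g^2/\lambda^2=3\tau^2/\lambda^2$.

The rescaled signal $\hat g=gY/\E Y$ has mean $g$ and the same sign as $Y$. Use the triangle inequality to separate $z$, and bound the mean absolute deviation of the remaining sum by its standard deviation. This gives
\begin{equation}\label{eq:mad}
\E|\hat g-g|\le\frac{\lambda}{\|\bc\|_1}\Big(\frac{\sqrt3\,\tau}{\lambda}\|\bc\|_2+\omega\Big).
\end{equation}
Finally, every real $y$ satisfies
\begin{equation}
g-g\sign(y)\le|y-g|-(y-g),
\end{equation}
since the left side is zero for $y>0$ and the right side is at least $2g$ for $y\le0$. Set $y=\hat g$ and take expectations to obtain $g-\E[g\sign(Y)]\le\E|\hat g-g|$. Now \eqref{eq:vote} follows from \eqref{eq:mad} and $\lambda\le g+\sqrt3\,\tau$. \qed

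\subsection{Proof of Theorems~\ref{thm:fad} and~\ref{thm:csi}}
Theorem~\ref{thm:fad} follows from Theorem~\ref{thm:csi} with $\varepsilon=0$. By Appendix A, it suffices to prove \eqref{eq:align} with the constants of Theorem~\ref{thm:csi}. We do so by averaging Lemma~\ref{lem:vote} over the weights, with the help of a standard leave-one-out argument.

\begin{lemma}\label{lem:count}
Let $J=I_1+\dots+I_K$, where the $I_k$ are independent Bernoulli variables with means at least $\alpha$. Then $\E[J^{-1};J\ge1]\le1/\kappa$.
\end{lemma}
\begin{proof}
Let $J_k=J-I_k$. When $J\ge1$,
\[
\frac KJ=1+\sum_k\frac{1-I_k}{J}\le1+2\sum_k\frac{1-I_k}{1+J_k}.
\]
Since $I_k$ is independent of $J_k$, replacing $1-I_k$ by $\frac{1-\alpha}{\alpha}I_k$ does not decrease the expectation of the right side. As $\sum_kI_k/(1+J_k)\le1$, that expectation is at most $1+2(1-\alpha)/\alpha=K/\kappa$.
\end{proof}

Condition on the past and fix a coordinate. Write $g=g_i^{(n)}$ and $\tau=\sigma_i/\sqrt{n_b}$, and let $J$ be the number of active devices. By \eqref{eq:gain}, the weights are nonnegative and $\|\bc\|_1\ge(1-\varepsilon)J$. Summing $(c_k-1)^2\le\varepsilon^2$ over the active devices, as in the usual proof of Kantorovich's inequality, also gives
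\[
2\|\bc\|_1\ge\|\bc\|_2^2+(1-\varepsilon^2)J\ge2\|\bc\|_2\sqrt{(1-\varepsilon^2)J}.
\]
By Assumption 5, Lemma~\ref{lem:vote} applies conditionally on $\bc$. For $J\ge1$ it yields
\begin{equation}\label{eq:cond}
|g|-\E_n[g\sign(Y)\mid\bc]\le\frac{\sqrt3\,\tau}{\sqrt{(1-\varepsilon^2)J}}+\frac{\omega\,(|g|+\sqrt3\,\tau)}{(1-\varepsilon)J}.
\end{equation}
For $J=0$ the left side equals $|g|$, because $Y=z$ is symmetric.

The event $J=0$ has probability at most $(1-\alpha)^K$. Lemma~\ref{lem:count} gives $\E[J^{-1};J\ge1]\le\kappa^{-1}$, and hence $\E[J^{-1/2};J\ge1]\le\kappa^{-1/2}$ by Cauchy--Schwarz. If the activity hypothesis holds given the errors, these three bounds hold conditionally, and so also on average. Averaging over $\bc$ and using \eqref{eq:omega}, we obtain
\begin{multline*}
|g|-\E_n[g\sign(Y)]\le(1-\alpha)^K|g|\\
+\frac{\sqrt3\,\tau}{\sqrt{(1-\varepsilon^2)\kappa}}+\nu\,(|g|+\sqrt3\,\tau),
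\end{multline*}
which is \eqref{eq:align}. \qed

\subsection{Necessity of the Corrections}
These examples are not used in the proofs above. All have $q=1$, $L_1=1$ and $F^*=0$.

\emph{1) The factor $\sqrt\gamma$.} Fix $\gamma<1$. Let $F(w)=w^2/2$ for $|w|\le1$ and $F(w)=|w|-1/2$ otherwise. Use exact gradients over an AWGN channel, and start at $w^{(0)}=1+\eta N=1+\sqrt{\gamma N}$. Every iterate is at least $1$, so $\bar G=1$. As $N\to\infty$, the right side of \eqref{eq:printed} tends to $\sqrt\gamma/(1-t)$. This is less than $1$ once $K\sqrt\rho$ is large.

\emph{2) The dependence on $\alpha$.} Let $F(w)=w^2/2$, $w^{(0)}=0$, $\gamma=1$ and $N=5$, so that $\eta=1/\sqrt5$. Take perfect CSI, $\alpha=1/K$, $\rho=K$, and Gaussian gradient noise of variance $\sigma_1^2/n_b$ with $\sigma_1=K^{1/4}$. As $K\to\infty$, the right side of \eqref{eq:printed} tends to
\[
\frac{\eta}{2(1-e^{-1})}<0.8\,\eta .
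\]
The limit is the same if $2/\sqrt K$ is replaced by any constant multiple of it.

On the other hand, the iterates stay in $[-5\eta,5\eta]$ while $\sigma_1\to\infty$. Each transmitted bit is therefore within $o(1)$ of a fair coin in total variation, uniformly over the past. The expected number of transmitted bits is one per round. Hence the law of the trajectory tends to that of a simple random walk with step $\eta$, and
\[
\bar G\to\frac\eta5\Big(0+1+1+\frac32+\frac32\Big)=\eta .
\]
So Theorem 2 of \cite{obda} fails as stated for large $K$, as does its Theorem 3 with zero estimation error.

\emph{3) Correlation across rounds.} Let $F(w)=w^2/2$ and $w^{(0)}=1$, with perfect CSI and $\alpha<1$. Draw the fading coefficients once and keep them for all rounds. With probability $(1-\alpha)^K$ no device ever transmits, and given this event every iterate has mean $1$. Thus $\bar G\ge(1-\alpha)^K$ for all $N$, and $\bar G$ does not tend to zero.

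\begin{thebibliography}{99}
\bibitem{obda} G. Zhu, Y. Du, D. G\"und\"uz, and K. Huang, ``One-bit over-the-air aggregation for communication-efficient federated edge learning: Design and convergence analysis,'' arXiv:2001.05713, 2020.
\bibitem{signsgd} J. Bernstein, Y.-X. Wang, K. Azizzadenesheli, and A. Anandkumar, ``signSGD: Compressed optimisation for non-convex problems,'' in \emph{Proc. ICML}, 2018, arXiv:1802.04434.
\bibitem{vote} J. Bernstein, J. Zhao, K. Azizzadenesheli, and A. Anandkumar, ``signSGD with majority vote is communication efficient and fault tolerant,'' arXiv:1810.05291, 2018.
\bibitem{chen} H. Chen and W. Wang, ``Enhancing SignSGD: Small-batch convergence analysis and a hybrid switching strategy,'' arXiv:2604.25550, 2026.
\bibitem{safaryan} M. Safaryan and P. Richt\'arik, ``Stochastic sign descent methods: New algorithms and better theory,'' arXiv:1905.12938, 2019.
\bibitem{paz} H. Paz, A. Danjou, and E. M. El Mhamdi, ``Robust binary-compressed communication in distributed learning and the optimality of SignSGD,'' arXiv:2612.02170, 2026.
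\bibitem{yang} Y. Yang, Y. Wu, Y. Jiang, and Y. Shi, ``One-bit Byzantine-tolerant distributed learning via over-the-air computation,'' arXiv:2310.11998, 2023.
\bibitem{khinchin} A. Ya. Khinchin, ``On unimodal distributions,'' \emph{Izv. Nauchno-Issled. Inst. Mat. Mekh. Tomsk. Gos. Univ.}, vol.~2, pp.~1--7, 1938.
\bibitem{dither} L. Schuchman, ``Dither signals and their effect on quantization noise,'' \emph{IEEE Trans. Commun. Technol.}, vol.~12, no.~4, pp.~162--165, 1964.
\bibitem{signsvrg} E. Chzhen and S. Schechtman, ``SignSVRG: Fixing SignSGD via variance reduction,'' arXiv:2305.13187, 2023.
\bibitem{hl} J. L. Hodges, Jr. and E. L. Lehmann, ``The efficiency of some nonparametric competitors of the $t$-test,'' \emph{Ann. Math. Statist.}, vol.~27, no.~2, pp.~324--335, 1956.
\end{thebibliography}
\end{document}
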